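\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{url}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Zeros of the deformed exponential function: a short proof]
{A short proof of the asymptotic expansion for the zeros of the deformed exponential function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C15, 41A60; Secondary 11B68, 11F11, 34K06}
\keywords{Deformed exponential function; asymptotic expansion; Jacobi triple product; Eisenstein series; Bernoulli numbers}

\begin{abstract}
For $0<q<1$, let $x_1>x_2>\cdots$ be the zeros of $f(x)=\sum_{n\ge0}q^{n(n-1)/2}x^n/n!$. Wang and Zhang expanded $-x_kq^{k-1}/k$ to all orders in $1/k$, with coefficients that are recursively determined rational polynomials in the series $A_i=\sum_{m\ge1}m^i\sigma(m)q^m$. We give a short proof of their theorem. After rescaling, $f$ becomes a smooth function of $t=1/k$ which is a theta function at $t=0$, and the expansion follows from Taylor's formula. We also recover their description of the coefficients as polynomials in $A_0,A_1,A_2$, including the Bernoulli numbers in the linear terms.
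\end{abstract}

\maketitle

\section{Introduction}
Fix $q\in(0,1)$. The initial value problem $f'(x)=f(qx)$, $f(0)=1$, is solved by the deformed exponential function
\begin{equation}\label{fx}
f(x)=\sum_{n=0}^\infty\frac{x^n}{n!}q^{n(n-1)/2}.
\end{equation}
This entire function occurs in the enumeration of acyclic digraphs \cite{Robinson} and in the theory of lattice gases \cite{ScottSokal}. By the work of Morris, Feldstein and Bowen \cite{Morris} and Iserles \cite{Iserles}, it has infinitely many zeros, all simple and negative. We list them as $x_1>x_2>\cdots$.

The behaviour of $x_k$ for large $k$ was found in stages. Langley \cite{Langley} obtained $x_k\sim-\gamma kq^{1-k}$ for some constant $\gamma>0$. Eremenko \cite{Eremenko} showed that $\gamma=1$, also for complex $q$. Zhang \cite{Zhang} found the first correction term, and Wang and Zhang \cite{WZ} found all of them. Their result involves the divisor sum $\sigma(m)=\sum_{d\mid m}d$ through the series
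\[A_i=A_i(q):=\sum_{m=1}^\infty m^i\sigma(m)q^m\qquad(i\ge0).\]
The purpose of this paper is to give a short proof of it.

\begin{theorem}[Wang and Zhang]\label{thm1}
There are functions $C_1(q),C_2(q),\dots$ such that, for every $n\ge1$,
\begin{equation}\label{expansion}
x_k=-kq^{1-k}\Big(1+\sum_{i=1}^{n}C_i(q)k^{-1-i}+O(k^{-2-n})\Big)\qquad(k\to\infty).
\end{equation}
Each $C_n$ is a polynomial in $A_0,\dots,A_{n-1}$ with rational coefficients, given by the recursion \eqref{rec} below.
\end{theorem}

The first coefficients are
\begin{equation}\label{examples}
C_1=A_0,\qquad C_2=-A_1,\qquad C_3=-\tfrac1{10}A_0+\tfrac35A_1+\tfrac12A_2-\tfrac{13}{10}A_0^2 .
\end{equation}
The recursion also leads quickly to the second theorem of \cite{WZ}. Define the Bernoulli numbers by $z/(e^z-1)=\sum_{m\ge0}B_mz^m/m!$.

\begin{theorem}[Wang and Zhang]\label{thm2}
Each $C_n$ is, in exactly one way, a polynomial in $A_0,A_1,A_2$ with rational coefficients. For $n\ge2$, up to terms of degree at least two,
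\begin{align*}
C_{2n-1}&=\frac{6B_{2n}}{n}A_0-\frac{36B_{2n}}{n}A_1+\Big(1+\frac{30B_{2n}}{n}\Big)A_2+\cdots,\\
C_{2n}&=-\frac{6B_{2n}}{n}A_1+\Big(\frac{6B_{2n}}{n}-1\Big)A_2+\cdots.
\end{align*}
\end{theorem}

The only earlier proof of Theorem \ref{thm1} that we know is the original one. It determines the sign of $f$ at trial points on either side of $x_k$. To do so it pairs the terms of an alternating series, proves that most of the paired terms are monotone, and expands the others by means of Stirling numbers, with a cutoff that depends on $k$. Later papers on the conjectures of Sokal \cite{Sokal}, by Kuznetsov \cite{Kuznetsov} and by Xie and Zhang \cite{XZ}, quote the theorem from \cite{WZ}. Kuznetsov also derives the first correction term by a contraction argument, for small $|q|$.

We instead regard $t=1/k$ as a continuous variable. The equation $f(-kq^{1-k}w)=0$ becomes $F(t,w)=0$ for a single function $F$, and a crude bound shows that $F$ is smooth up to $t=0$. Taylor's formula then controls the error to every order, so that signs, monotonicity and cutoffs play no part. One recurrence, valid on all of $\mathbb Z$, takes the place of the Stirling number computations. We use no earlier asymptotic information about $x_k$, and the only identity quoted for Theorem \ref{thm1} is Jacobi's triple product.

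Section \ref{pre} introduces $F$ and proves three lemmas about it. Section \ref{proof} deduces Theorem \ref{thm1}. Section \ref{representation}, which is not needed for that theorem, checks \eqref{examples} and proves Theorem \ref{thm2}.

\begin{remark}
Several ingredients are borrowed. The equation $F(1/k,w)=0$ is a rearrangement of the fixed point equation in \cite[Lemma 2]{Kuznetsov}, which is based on \cite{Sokal}. The statement of Lemma \ref{limit} is known from \cite{Eremenko,Zhang}, and comparison with a theta function is a standard way to obtain leading terms (see, e.g., \cite{Bergweiler,DGT}). The products \eqref{g-def}, the use of $j(j-1)$ as a variable and the repeated differentiation of Jacobi's identity all appear in \cite{WZ}. So do the evaluations at $j=2$ and near $j=0$ in Section \ref{linear}, and the argument with Eisenstein series in Section \ref{three}.
\end{remark}

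\section{Preliminary Results}\label{pre}
Throughout, $v$ stands for $j(j-1)/2$. For $0\le t\le1$ and $w\in\mathbb C\setminus\{0\}$ put
\begin{equation}\label{g-def}
g_j(t,w):=\prod_{\ell=0}^{j-1}\frac{w}{1+\ell t}\quad(j\ge0),\qquad
g_j(t,w):=\prod_{\ell=j}^{-1}\frac{1+\ell t}{w}\quad(j<0).
\end{equation}
This is the unique solution of
\begin{equation}\label{g-rec}
g_0=1,\qquad(1+jt)\,g_{j+1}=w\,g_j\quad(j\in\mathbb Z).
\end{equation}
Define
\begin{equation}\label{F-def}
F(t,w):=\frac1P\sum_{j\in\mathbb Z}(-1)^{j-1}q^{v}g_j(t,w),\qquad P:=\prod_{n=1}^\infty(1-q^n)^3 .
\end{equation}
Jacobi's triple product identity \cite[Section 1.3]{Berndt} states that
\[\sum_{j\in\mathbb Z}(-1)^jq^{v}w^j=\prod_{n=1}^\infty(1-q^n)(1-q^{n-1}w)(1-q^n/w).\]
As $g_j(0,w)=w^j$, it gives
\begin{equation}\label{theta}
F(0,w)=(w-1)\prod_{n=1}^\infty\frac{(1-q^nw)(1-q^n/w)}{(1-q^n)^2}.
\end{equation}

\begin{lemma}\label{smooth}
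The function $F$ is $C^\infty$ on $[0,1]\times(\mathbb C\setminus\{0\})$, and \eqref{F-def} may be differentiated termwise. For each integer $k\ge1$ there is a constant $\kappa_k\ne0$ such that
\begin{equation}\label{rescale}
f(-kq^{1-k}w)=\kappa_k\,w^{k-1}F(1/k,w).
\end{equation}
\end{lemma}
\begin{proof}
Fix $m\ge0$ and a compact set $K\subset\mathbb C\setminus\{0\}$. The denominators $1+\ell t$ in \eqref{g-def} are at least $1$. So on $[0,1]\times K$ each of the $|j|$ factors of $g_j$ is bounded, together with its partial derivatives of order at most $m$, by $M|j|^{m+1}$, where $M=M(m,K)$. By the product rule, every derivative of $g_j$ of order $m$ is bounded by
\[|j|^m\big(M|j|^{m+1}\big)^{|j|}=e^{O(|j|\log|j|)}\qquad(|j|\ge2).\]
This is summable against $q^{j(j-1)/2}$, which proves the first assertion.

Let $u_n$ be the term of degree $n$ in \eqref{fx} at $x=-kq^{1-k}w$, and let $u_n=0$ for $n<0$. Then $(1+j/k)\,u_{k+j}=-q^jw\,u_{k-1+j}$ for all $j\in\mathbb Z$. Comparison with \eqref{g-rec} gives
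\[u_{k-1+j}=u_{k-1}\,(-1)^jq^{v}g_j(1/k,w).\]
Sum over $j$, and note that $u_{k-1}$ is a nonzero constant times $w^{k-1}$.
\end{proof}

Write $x_k=-kq^{1-k}w_k$. Then $w_k>0$ and $F(1/k,w_k)=0$. The next lemma identifies the zero of \eqref{theta} that $w_k$ approaches.

\begin{lemma}\label{limit}
We have $w_k\to1$ as $k\to\infty$.
\end{lemma}
\begin{proof}
Let $q<r<1/q$ and $r\ne1$. On the circle $|w|=r$ the factors $1-q^nw^{\pm1}$ in \eqref{theta} have positive real part. Hence $F(0,w)$ does not vanish there, and its winding number about $0$ is that of $w-1$, namely $0$ if $r<1$ and $1$ if $r>1$. For large $k$ the same holds for $F(1/k,w)$, which tends to $F(0,w)$ uniformly on the circle. By \eqref{rescale} and the argument principle, the number of zeros of $f$ in $|x|<kq^{1-k}r$ is then $k-1$ if $r<1$, and $k$ if $r>1$. Thus $w_k\ge r$ in the first case and $w_k<r$ in the second. Since $r$ may be arbitrarily close to $1$, the lemma follows.
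\end{proof}

Let $R_n:=\mathbb Q[A_0,\dots,A_{n-1}]$, with $R_0=\mathbb Q$. The operator $\Theta:=q\,d/dq$ satisfies $\Theta A_i=A_{i+1}$, and $\Theta P/P=-3\sum_{n\ge1}nq^n/(1-q^n)=-3A_0$. Therefore the quotients $T_m:=\Theta^mP/P$ obey
\begin{equation}\label{T-rec}
T_0=1,\qquad T_{m+1}=\Theta T_m-3A_0T_m,
\end{equation}
and so $T_m\in R_m$.

\begin{lemma}\label{coeff}
Let $c_{a,b}$ be the coefficient of $t^ay^b$ in the Taylor series of $F(t,1+y)$ at $t=y=0$. Then $c_{0,0}=c_{1,0}=0$, $c_{0,1}=1$, and $c_{a,b}\in R_n$ whenever $a+b\le n+1$.
\end{lemma}
\begin{proof}
By \eqref{theta} we have $c_{0,0}=0$ and $c_{0,1}=1$, that is,
\begin{equation}\label{two-sums}
\sum_{j\in\mathbb Z}(-1)^{j-1}q^{v}=0,\qquad\sum_{j\in\mathbb Z}(-1)^{j-1}j\,q^{v}=P .
\end{equation}
Let $p_{a,b}(j)$ be the Taylor coefficient of $t^ay^b$ in $g_j(t,1+y)$, taken to be $0$ if $a<0$ or $b<0$. Then $p_{0,0}=1$, and for $a+b\ge1$ the recurrence \eqref{g-rec} reads
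\begin{equation}\label{p-rec}
p_{a,b}(0)=0,\qquad p_{a,b}(j+1)-p_{a,b}(j)=p_{a,b-1}(j)-j\,p_{a-1,b}(j+1)\quad(j\in\mathbb Z).
\end{equation}
By induction on $a+b$, the function $p_{a,b}$ is given on all of $\mathbb Z$ by one rational polynomial of degree at most $2(a+b)$. Since $v^m$ and $jv^m$ have degrees $2m$ and $2m+1$ in $j$, there are unique $e_{a,b},h_{a,b}\in\mathbb Q[v]$ with
\begin{equation}\label{split}
p_{a,b}(j)=e_{a,b}(v)+j\,h_{a,b}(v),\qquad\deg h_{a,b}\le a+b-1 .
\end{equation}
Now apply $e_{a,b}(\Theta)$ to the first identity in \eqref{two-sums}, apply $h_{a,b}(\Theta)$ to the second, and add. As $\Theta q^v=vq^v$, the result is
\begin{equation}\label{c-formula}
c_{a,b}=\frac1P\sum_{j\in\mathbb Z}(-1)^{j-1}q^{v}p_{a,b}(j)=\frac{h_{a,b}(\Theta)P}{P}.
\end{equation}
If $a+b\le n+1$, this is a rational linear combination of $T_0,\dots,T_n$, so it lies in $R_n$. Finally $p_{1,0}=-v$, whence $h_{1,0}=0$ and $c_{1,0}=0$.
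\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof}
\begin{proof}[Proof of Theorem \ref{thm1}]
Put $t=1/k$ and $y=w_k-1$, and let $k\to\infty$. We have $F(t,1+y)=0$, and $y\to0$ by Lemma \ref{limit}. By Lemmas \ref{smooth} and \ref{coeff}, Taylor's formula gives, for every $n\ge0$,
\begin{equation}\label{taylor}
y=-\sum_{2\le a+b\le n+1}c_{a,b}\,t^ay^b+O\big((t+|y|)^{n+2}\big).
\end{equation}
For $n=0$ this says $y=O(t^2+y^2)$. Since $y\to0$, we get $y=O(t^2)$. The remainder in \eqref{taylor} is therefore $O(t^{n+2})$.

Define polynomials $Y_n\in R_n[t]$ as follows: $Y_0=0$, and $Y_n$ is obtained from
\[-\sum_{2\le a+b\le n+1}c_{a,b}\,t^a\,Y_{n-1}^b\]
by deleting the terms of degree greater than $n+1$. We claim that
\begin{equation}\label{claim}
y=Y_n+O(t^{n+2}).
\end{equation}
This has been shown for $n=0$. Let $n\ge1$ and suppose that $y-Y_{n-1}=O(t^{n+1})$. Both $y$ and $Y_{n-1}$ are $O(t)$, so for $a+b\ge2$,
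\[t^ay^b-t^aY_{n-1}^b=O\big(t^{a+b-1}\,|y-Y_{n-1}|\big)=O(t^{n+2}).\]
We may thus replace $y$ by $Y_{n-1}$ in the sum in \eqref{taylor}, and \eqref{claim} follows.

The polynomial $Y_n-Y_{n-1}$ has degree at most $n+1$, and it is $O(t^{n+1})$ by \eqref{claim}. Hence it equals $C_nt^{n+1}$ for some $C_n\in R_n$. So $Y_n=\sum_{i=1}^nC_it^{i+1}$, and \eqref{claim} is \eqref{expansion}. Writing $[t^m]$ for the coefficient of $t^m$, we read off from the definition of $Y_n$ that
\begin{equation}\label{rec}
C_n=-[t^{n+1}]\sum_{2\le a+b\le n+1}c_{a,b}\,t^a\Big(\sum_{i=1}^{n-1}C_it^{i+1}\Big)^b .
\end{equation}
The $c_{a,b}$ are computed from \eqref{T-rec} and \eqref{p-rec}--\eqref{c-formula}, so \eqref{rec} determines $C_n$ as a polynomial in $A_0,\dots,A_{n-1}$ whose rational coefficients do not depend on $q$.
\end{proof}

\begin{remark}
The reality and simplicity of the zeros are only a convenience. Let $q$ be complex with $0<|q|<1$, and list the zeros by nondecreasing modulus, with multiplicity. Fix $r\in(|q|,1)$. The count in Lemma \ref{limit} shows that, for large $k$, the only zero of $F(1/k,\cdot)$ in $r<|w|<1/r$ is $w_k$. By \eqref{theta} and Hurwitz's theorem, $w_k\to1$. The rest of the proof is unchanged, so Theorem \ref{thm1} holds for these $q$ as well.
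\end{remark}

\section{Representations of $C_n$}\label{representation}
\subsection{Representation by $A_0,\dots,A_{n-1}$}
We illustrate the recursion. From \eqref{p-rec} and \eqref{split},
\begin{gather*}
h_{2,0}=\tfrac13v,\qquad h_{1,1}=-v,\qquad h_{0,2}=0,\qquad h_{3,0}=-\tfrac13v^2,\\
h_{2,1}=\tfrac12v^2+\tfrac16v,\qquad h_{4,0}=\tfrac16v^3+\tfrac15v^2-\tfrac1{30}v .
\end{gather*}
By \eqref{c-formula}, we obtain $c_{a,b}$ from $h_{a,b}$ on replacing each $v^m$ by $T_m$, where
\[T_1=-3A_0,\qquad T_2=9A_0^2-3A_1,\qquad T_3=-27A_0^3+27A_0A_1-3A_2 .\]
The first three cases of \eqref{rec} are
\[C_1=-c_{2,0},\qquad C_2=-c_{3,0}-c_{1,1}C_1,\qquad C_3=-c_{4,0}-c_{2,1}C_1-c_{1,1}C_2-c_{0,2}C_1^2,\]
and substitution yields \eqref{examples}.

\subsection{The linear terms of $C_n$}\label{linear}
In this subsection the $A_i$ are indeterminates, $\Theta$ is the derivation with $\Theta A_i=A_{i+1}$, and $T_m$, $c_{a,b}$, $C_n$ are the polynomials produced by the procedure above. Let $\lambda_{n,i}$ be the coefficient of the monomial $A_i$ in $C_n$, and introduce the formal series
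\[L_i:=\sum_{n\ge1}\lambda_{n,i}\,t^{n+1},\qquad\beta:=\sum_{n\ge1}\frac{B_{2n}}{n}\,t^{2n}.\]

\begin{proposition}\label{lin}
The polynomials $C_n$ have no constant term, and
\[L_0=6\beta,\qquad L_1=6t^2-(36+6t)\beta,\qquad\sum_{i\ge0}L_i=\frac{t^2}{1+t}.\]
\end{proposition}
\begin{proof}
Let $I$ be the ideal generated by the $A_i$. By \eqref{T-rec}, $T_{i+1}\equiv-3A_i\pmod{I^2}$. By \eqref{split}, $h_{a,b}(0)=p_{a,b}(1)-p_{a,b}(0)$, which vanishes for $a+b\ge2$ because $g_1-g_0=y$. So every $c_{a,b}$ in \eqref{rec} lies in $I$. It follows that every $C_n$ lies in $I$, and then that $C_n\equiv-c_{n+1,0}\pmod{I^2}$. Hence $\lambda_{n,i}=3[v^{i+1}]h_{n+1,0}$.

Put $G(j):=\sum_{a\ge0}p_{a,0}(j)t^a\in\mathbb Q[j][[t]]$. The substitution $j\mapsto1-j$ fixes $v$, and $h_{0,0}=h_{1,0}=0$. Thus \eqref{split} gives
\begin{equation}\label{gen}
G(j)-G(1-j)=\frac{2j-1}{3}\sum_{i\ge0}L_i\,v^{i+1}.
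\end{equation}
For integers $j\ge1$ we have, by \eqref{g-def},
\begin{equation}\label{products}
G(j)=\prod_{\ell=0}^{j-1}(1+\ell t)^{-1},\qquad G(1-j)=\prod_{\ell=0}^{j-1}(1-\ell t).
\end{equation}
At $j=2$, \eqref{gen} becomes $\sum_iL_i=(1+t)^{-1}-(1-t)=t^2/(1+t)$.

To find $L_0$ and $L_1$ we reduce \eqref{gen} modulo $j^3$. For $m\ge1$, Bernoulli's formula for power sums is
\[S_m(j):=\sum_{\ell=0}^{j-1}\ell^m=\frac1{m+1}\sum_{s=1}^{m+1}\binom{m+1}{s}B_{m+1-s}\,j^s\equiv B_mj+\frac m2B_{m-1}j^2\pmod{j^3}.\]
Let $U$ and $V$ be the even and odd parts, in $t$, of $\sum_{m\ge1}S_m(j)t^m/m$. Taking logarithms in \eqref{products} shows that $G(j)=e^{U-V}$ and $G(1-j)=e^{-U-V}$ for all integers $j\ge1$, and hence in $\mathbb Q[j][[t]]$. The only nonzero Bernoulli number of odd index is $B_1=-\frac12$, so
\[2U\equiv\beta j-\tfrac12t^2j^2\pmod{j^3},\qquad V\equiv-\tfrac12tj\pmod{j^2}.\]
The left side of \eqref{gen} is $2e^{-V}\sinh U$. Modulo $j^3$, therefore, \eqref{gen} reads
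\[\beta j+\tfrac12(t\beta-t^2)j^2\equiv\tfrac16L_0\,j-\big(\tfrac12L_0+\tfrac1{12}L_1\big)j^2 .\]
The coefficients of $j$ and $j^2$ give the formulas for $L_0$ and $L_1$.
\end{proof}

\subsection{Representation by $A_0,A_1,A_2$}\label{three}
We need two classical facts about the Eisenstein series
\[E_2=1-24\sum_{n\ge1}\frac{nq^n}{1-q^n},\quad E_4=1+240\sum_{n\ge1}\frac{n^3q^n}{1-q^n},\quad E_6=1-504\sum_{n\ge1}\frac{n^5q^n}{1-q^n}.\]
As functions of $q$ they are algebraically independent over $\mathbb C$ \cite[Lemma 117]{Martin}, and they satisfy Ramanujan's equations \cite[Theorem 4.2.3]{Berndt}
\[\Theta E_2=\frac{E_2^2-E_4}{12},\qquad\Theta E_4=\frac{E_2E_4-E_6}{3},\qquad\Theta E_6=\frac{E_2E_6-E_4^2}{2}.\]

\begin{proof}[Proof of Theorem \ref{thm2}]
Applying $\Theta$ three times to $A_0=(1-E_2)/24$, we find
\[A_1=\frac{E_4-E_2^2}{288},\quad A_2=-\frac{E_2^3-3E_2E_4+2E_6}{1728},\quad A_3=-\frac{E_2^4-6E_2^2E_4+8E_2E_6-3E_4^2}{6912}.\]
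The formulas for $A_0,A_1,A_2$ can be solved in turn for $E_2,E_4,E_6$. So $\mathbb Q[A_0,A_1,A_2]=\mathbb Q[E_2,E_4,E_6]$, and $A_0,A_1,A_2$ are algebraically independent. This proves uniqueness. The same formulas give Chazy's equation $A_3=E_2A_2+36A_1^2$, that is,
\[A_3=A_2+36A_1^2-24A_0A_2 .\]
Consequently $\Theta$ preserves the ring $\mathbb Q[A_0,A_1,A_2]$, its ideal $J=(A_0,A_1,A_2)$, and $J^2$. By induction, $A_i\in A_2+J^2$ for all $i\ge2$. Hence $C_n\in\mathbb Q[A_0,A_1,A_2]$, and by the last identity of Proposition \ref{lin},
\[C_n\equiv\lambda_{n,0}A_0+\lambda_{n,1}A_1+\big((-1)^{n-1}-\lambda_{n,0}-\lambda_{n,1}\big)A_2\pmod{J^2}.\]
For $n\ge2$, the coefficients of $t^{2n}$ and $t^{2n+1}$ in $L_0$ and $L_1$ are
\[\lambda_{2n-1,0}=\frac{6B_{2n}}n,\qquad\lambda_{2n-1,1}=-\frac{36B_{2n}}n,\qquad\lambda_{2n,0}=0,\qquad\lambda_{2n,1}=-\frac{6B_{2n}}n .\]
These values give the two formulas of the theorem.
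\end{proof}

\begin{thebibliography}{99}

\bibitem{Bergweiler} W. Bergweiler, Zeros, growth and Taylor coefficients of entire solutions of linear $q$-difference equations, Ann. Fenn. Math. 46 (2021), 249--277.

\bibitem{Berndt} B. C. Berndt, Number Theory in the Spirit of Ramanujan, Amer. Math. Soc., Providence, 2006.

\bibitem{DGT} G. Derfel, P. J. Grabner and R. F. Tichy, On the asymptotic behaviour of the zeros of solutions of one functional-differential equation with rescaling, arXiv:1612.06226.

\bibitem{Eremenko} A. Eremenko, On an entire function, note, 2005, \url{https://math.purdue.edu/~eremenko/dvi/theta.pdf}.

\bibitem{Iserles} A. Iserles, On the generalized pantograph functional-differential equation, European J. Appl. Math. 4 (1993), 1--38.

\bibitem{Kuznetsov} A. Kuznetsov, On series expansions of zeros of the deformed exponential function, arXiv:2412.02462.

\bibitem{Langley} J. K. Langley, A certain functional-differential equation, J. Math. Anal. Appl. 244 (2000), 564--567.

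\bibitem{Martin} F. Martin and E. Royer, Formes modulaires et p\'eriodes, S\'emin. Congr. 12, Soc. Math. France, Paris, 2005.

\bibitem{Morris} G. R. Morris, A. Feldstein and E. W. Bowen, The Phragm\'en--Lindel\"of principle and a class of functional differential equations, in: Ordinary Differential Equations, Academic Press, 1972, 513--540.

\bibitem{Robinson} R. W. Robinson, Counting labeled acyclic digraphs, in: New Directions in the Theory of Graphs, Academic Press, New York, 1973.

\bibitem{ScottSokal} A. D. Scott and A. D. Sokal, The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma, J. Stat. Phys. 118 (2005), 1151--1261.

\bibitem{Sokal} A. D. Sokal, Some wonderful conjectures (but almost no theorems) at the boundary between analysis, combinatorics and probability, lecture slides, 2009, \url{http://ipht.cea.fr/statcomb2009/misc/Sokal_20091109.pdf}.

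\bibitem{WZ} L. Wang and C. Zhang, Zeros of the deformed exponential function, Adv. Math. 332 (2018), 311--348; arXiv:1709.04357.

\bibitem{XZ} G. Xie and C. Zhang, Zeros of the deformed exponential and conjectures of Sokal, arXiv:2612.50806.

\bibitem{Zhang} C. Zhang, An asymptotic formula for the zeros of the deformed exponential function, J. Math. Anal. Appl. 441 (2016), 565--573.

\end{thebibliography}
\end{document}
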